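\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[The singular set for the Coulomb cost]{The sharp dimension of the singular set in optimal transport with Coulomb cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

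\begin{abstract}
We consider two-marginal optimal transport with Coulomb cost on $\RR^d$, $d\ge2$. The marginals are locally bounded, and they are positive and locally $\alpha$-H\"older continuous on open sets with $C^{2,\beta}$ boundary, $0\le\beta\le1$. We show that the optimal map is a $C^{1,\alpha}$ diffeomorphism outside a closed set of Hausdorff dimension at most $d-1+(1-\beta)/9$, and that this bound is optimal for every $\beta$. Thus $C^{2,1}$ is the threshold for the singular set to have codimension one. The densities may vanish at the boundary.
\end{abstract}
\maketitle

\section{Introduction}
Optimal transport with Coulomb cost describes the strong-interaction limit of density functional theory \cite{Se99,BDG12,CFK13}. The two-marginal problem, which corresponds to two electrons, is solved by a unique map, but this map can jump across hypersurfaces.

Friesecke and Ried \cite{FR} proved that the map is a $C^{1,\alpha}$ diffeomorphism outside a closed null set. They assume that the densities are bounded, and are positive and H\"older continuous on supports whose boundaries are null sets. Their proof applies the $\eps$-regularity theory of \cite{OPR21} at points where the potential is twice differentiable, and says nothing more about the size of the exceptional set. Since the known singularities have codimension one, one would like to know whether this is the worst case.

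We show that the answer depends on the boundary of the set where the target density is positive. If this boundary is of class $C^{2,1}$, the singular set has dimension at most $d-1$. If it is of class $C^{2,\beta}$, the dimension can exceed $d-1$, and the largest possible excess is $(1-\beta)/9$.

The proof rests on the fact that the Coulomb cost, as one of the power costs in \cite{MTW05,TW09}, satisfies the strong Ma--Trudinger--Wang condition. The supports are usually not $c$-convex, so the global regularity theory does not apply. Locally, however, the condition has two uses. First, it implies that a singular point is paired either with a boundary point of the target or with infinity. Second, it forces every long set of approximate subgradients to be thick. This thickness dominates the error made in replacing a $C^{2,1}$ boundary by a quadric, which explains the threshold.

\section{Main result}
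Let $d\ge2$ and $c(x,y)=|x-y|^{-1}$. Given probability measures $\mu=\rho_0\,dx$ and $\nu=\rho_1\,dy$ on $\RR^d$, we minimize $\int c\,d\gamma$ over all couplings $\gamma$ of $\mu$ and $\nu$. By \cite[Theorem 3.1]{CFK13}, see also \cite[Proposition 2.1]{FR}, there is a unique minimizer, and it has the form $\gamma=(\mathrm{id}\times T)_\#\mu$. We write $C^{2,0}=C^2$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ and $\rho_0,\rho_1\in L^\infty_{\rm loc}(\RR^d)$. Suppose that $\rho_i$ is positive and locally $\alpha$-H\"older continuous in an open set $\Omega_i$ and vanishes outside it. Let $X$ and $Y$ be the two projections of $\supp\gamma\cap(\Omega_0\times\Omega_1)$.
\begin{enumerate}[label=(\alph*)]
\item The sets $X\subset\Omega_0$ and $Y\subset\Omega_1$ are open and of full measure, and $T$ is a $C^{1,\alpha}_{\rm loc}$ diffeomorphism from $X$ onto $Y$.
\item If $\partial\Omega_1$ is contained in a countable union of $C^{2,\beta}$ hypersurfaces, $0\le\beta\le1$, then
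\[
\dim_{\mathcal H}(\Omega_0\setminus X)\le d-1+\frac{1-\beta}{9}.
\]
The same holds for $\Omega_1\setminus Y$ if $\partial\Omega_0$ has this property.
\end{enumerate}
\end{theorem}

Taking for $\Omega_0,\Omega_1$ the interiors of the supports, part (a) contains \cite[Theorem 2.2]{FR}. The main new statement is (b). It is sharp for $\beta=1$: if $\Omega_0$ is a ball and $\Omega_1$ is disconnected, then $\Omega_0\setminus X$ disconnects the ball, so it has positive $\mathcal H^{d-1}$ measure. It is also sharp for all other $\beta$.

\begin{theorem}\label{thm:sharp}
Let $0\le\beta<1$ and $D<d-1+(1-\beta)/9$. There are densities $\rho_0,\rho_1$, each supported and H\"older continuous on a compact smooth domain, with the following properties. On these domains $\rho_0$ is smooth and positive, and $\rho_1$ is smooth and positive outside a compact subset of a $C^{2,\beta}$ hypersurface. The interior points of $\supp\mu$ near which $T$ is not Lipschitz form a set of Hausdorff dimension greater than $D$.
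\end{theorem}

\begin{remark}
The electron density $\rho$ of a molecular eigenstate is bounded, and it is analytic away from the nuclei \cite{FHHS04}. Every zero of a nontrivial analytic function is a regular zero of one of its derivatives. Hence $\{\rho=0\}$ lies in countably many analytic hypersurfaces, and Theorem~\ref{thm:main} applies with $\beta=1$. Positivity of $\rho$, which is assumed in \cite{FR}, is not needed.
\end{remark}

\begin{remark}
We do not prove that the singular set has finite $\mathcal H^{d-1}$ measure when $\beta=1$. Also, $\rho_1$ vanishes on a Cantor set in our examples. They therefore do not decide whether (b) can be improved for $\beta<1$ when the densities are H\"older continuous and positive up to the boundary.
\end{remark}

Partial regularity outside a null set was proved in \cite{FK10} for the quadratic cost and in \cite{DF15} for smooth costs. For the quadratic cost, finer planar results are in \cite{Fi10,MR26}. The closest work to ours is that of Chen, Li, Li, Liu and Wu \cite{CLLLW26}, who obtained the bound $d-1$ for the quadratic cost, bounded $C^\infty$ domains, and smooth densities bounded above and below. They approximate the boundary by polynomials on sections and contract a weighted covering sum, and both devices have counterparts in Section~\ref{sec:dim}. Our argument replaces their blow-up analysis by direct measure estimates, which is what gives a sharp result at finite smoothness. The class $C^{2,1}$ also appears in the theorem of Li and Nirenberg on the cut locus \cite{LN05}.

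Throughout, $\kappa$ and $C$ denote small and large positive constants, $|E|$ is outer Lebesgue measure, and $\EE^\circ$ is the polar of $\EE$.

\section{Curvature of the Coulomb cost}
For $y\ne x$ let
\[
p_x(y)=-\nabla_xc(x,y)=\frac{x-y}{|x-y|^3},\qquad \exp_x(p)=x-|p|^{-3/2}p .
\]
These maps are inverse to each other, and $-\nabla_yc(x,y)=p_y(x)$. We put $\exp_x(0)=\infty$. The next lemma is Loeper's maximum principle \cite{Lo09}, proved as in Kim and McCann \cite{KM10}. We give the computation because the cost is singular.

\begin{lemma}\label{lem:mtw}
Let $(p_t)_{t\in[0,1]}$ be a segment of length $L>0$ avoiding $0$, and let $x'\ne x$. Put
\[
y_t=\exp_x(p_t),\qquad f(t)=c(x,y_t)-c(x',y_t),\qquad \sigma=\min\{1,|x-x'|\}.
\]
\begin{enumerate}[label=(\roman*)]
\item $\ddot f>0$ wherever $f$ is finite and $\dot f=0$. Hence $f\le\max\{f(0),f(1)\}$.
\item If $|p_t|$, $|p_t|^{-1}$ and $|x'-y_t|^{-1}$ are bounded, then, with constants depending only on the bound,
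\[
|\dot f|\le C\sigma L,\qquad |\ddot f|\le C\sigma^2L^2,\qquad \ddot f\ge\kappa\sigma^2L^2-C\sigma L|\dot f| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$ and write $y=y_t$, $q_0=p_y(x)$, $q_1=p_y(x')$. We have $-D^2_{yy}c(x,y)=A(p_y(x))$, where
\[
A(q)=|q|^{3/2}I-3|q|^{-1/2}q\otimes q .
\]
Let $a(q)=A(q)\dot y\cdot\dot y$, a $C^1$ function. Then $-\frac{d^2}{dt^2}c(\xi,y_t)=a(p_y(\xi))+p_y(\xi)\cdot\ddot y$. This is stationary at $\xi=x$, because $\nabla_xc(x,y_t)$ is affine in $t$. So $\ddot y=-\nabla a(q_0)$, and
\[
\dot f=(q_1-q_0)\cdot\dot y,\qquad \ddot f=B(q_1),\qquad\text{where } B(q)=a(q)-a(q_0)-\nabla a(q_0)\cdot(q-q_0).
\]
On a hyperplane $\{q\cdot\dot y=b|\dot y|\}$, the function $a/|\dot y|^2=|q|^{3/2}-3b^2|q|^{-1/2}$ is radial. With $s=b^2/|q|^2$, the tangential and radial eigenvalues of its Hessian satisfy
\begin{equation}\label{eq:a3}
\tfrac32|q|^{-1/2}(1+s)\ge\tfrac35|q|^{-1/2},\qquad \tfrac34|q|^{-1/2}(1-2s+5s^2)\ge\tfrac35|q|^{-1/2}.
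\end{equation}
This is the strong Ma--Trudinger--Wang condition, and it proves (i).

In (ii) we have $|\dot y|\approx L$ and $|q_1-q_0|\approx\sigma$, and $|\nabla B(q)|\le CL^2|q-q_0|$ for bounded $q$. This gives the first two bounds. For the third, project $q_1$ onto $q_0+\dot y^\perp$, which moves it by $|\dot f|/|\dot y|$, and use \eqref{eq:a3}.
\end{proof}

For $(x',y')$ near $(x,y)$ define
\begin{gather*}
\Delta(x,y;x',y')=c(x,y')+c(x',y)-c(x,y)-c(x',y'),\\
\xi=p_y(x')-p_y(x),\qquad \eta=\eta_{x,y}(y')=D\exp_x(p_x(y))\,\bigl(p_x(y')-p_x(y)\bigr).
\end{gather*}
For the segment from $p_x(y)$ to $p_x(y')$ we have $\Delta=f(1)-f(0)$ and $\dot f(0)=\xi\cdot\eta$. Hence, for small $\xi$ and $\eta$,
\begin{equation}\label{eq:cross}
|\Delta-\xi\cdot\eta|\le C|\xi|^2|\eta|^2,\qquad\text{and}\qquad \Delta\ge\tfrac12\xi\cdot\eta+\kappa|\xi|^2|\eta|^2\quad\text{if }\xi\cdot\eta\ge0 .
\end{equation}
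Since $\eta_{x,y}(y')=y'-y+O(|y'-y|^2)$ for every $x$, we also have
\begin{equation}\label{eq:base}
|\eta_{x,y}(y')-\eta_{x',y}(y')|\le C|x-x'|\,|y'-y|^2 .
\end{equation}
These bounds are uniform as long as $|x-y|$ stays in a compact subset of $(0,\infty)$.

\section{The optimal potentials and the regular set}
By \cite[Proposition 3.4]{FR} and its proof, $\gamma$ is optimal for a bounded Lipschitz cost $\tilde c\le c$ that equals $c$ on $\supp\gamma$. Kantorovich duality gives bounded continuous $u_0,v_0$ with $u_0(x)+v_0(y)+\tilde c(x,y)\ge0$, with equality on $\supp\gamma$. Set
\[
u(x)=\sup_y\{-c(x,y)-v_0(y)\},\qquad v(y)=\sup_x\{-c(x,y)-u(x)\},
\]
and $G(x,y)=u(x)+v(y)+c(x,y)$. Then $u\le u_0$ and $v\le v_0$ are bounded, $G=0$ on $\supp\gamma$, and $\inf_xG=\inf_yG=0$.

There is $d_0>0$ such that $G>1$ where $|x-y|<2d_0$. Hence $u$ and $v$ are Lipschitz and semiconvex. Fix $\Lambda\ge1$ such that $D^2u\ge-\Lambda I$, and $|D^2_{xx}c|\le\Lambda$ for $|x-y|\ge d_0$.

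Since $v(y)\to-\inf u$ as $|y|\to\infty$, we extend $G$ continuously by $G(x,\infty)=u(x)-\inf u$, and likewise in the other variable. Define
\[
Z_h(x)=\{p\in\RR^d:G(x,\exp_xp)\le h\},\qquad Z_h^*(y)=\{q\in\RR^d:G(\exp_yq,y)\le h\}.
\]
These sets are nonempty and compact for $h\ge0$. For $h\le1$, Taylor's formula gives
\begin{equation}\label{eq:sub}
u(x+\xi)\ge u(x)+p\cdot\xi-h-\tfrac\Lambda2|\xi|^2\qquad\text{for }p\in Z_h(x),\ |\xi|\le d_0 .
\end{equation}

The following lemma and its analogue for $Z^*_h$ go back to \cite{Lo09}; see also \cite{Liu09,FKM13}.

\begin{lemma}\label{lem:lens}
The set $Z_h(x)$ is convex. Moreover, let $h\le1$ and $p_0,p_1\in Z_h(x)$, with $|p_0|$ bounded below and $L=|p_1-p_0|$ small. Suppose that $|p-p_t|\le L$ for some $t\in[\frac14,\frac34]$, that $y=\exp_xp$, and that $G(x',y)\le1$. Then, with $\sigma=\min\{1,|x-x'|\}$,
\begin{equation}\label{eq:tube}
G(x,y)\le h+G(x',y)-\kappa\sigma^2L^2+C\sigma|p-p_t| .
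\end{equation}
In particular,
\begin{equation}\label{eq:lens}
B\bigl(\tfrac12(p_0+p_1),\,\kappa\sqrt h\,L\bigr)\subset Z_{2h}(x).
\end{equation}
\end{lemma}

\begin{proof}
We have $G(x,y)=\sup_{x'}\{u(x)-u(x')+c(x,y)-c(x',y)\}$. By Lemma~\ref{lem:mtw}(i), the function $p\mapsto G(x,\exp_xp)$ is quasiconvex on segments avoiding $0$. Since $d\ge2$, it is quasiconvex on all segments, by continuity.

For \eqref{eq:tube}, note that $|x'-y|\ge2d_0$, so Lemma~\ref{lem:mtw}(ii) applies near $p_0$. For small $L$ it gives $\ddot f\ge\varkappa-|\dot f|$ with $\varkappa=\kappa\sigma^2L^2$. Then $f+\frac\varkappa4t(1-t)$ has no interior maximum, since at such a point $|\dot f|\le\varkappa/4$ and $\ddot f\le\varkappa/2$. Moving from $p_t$ to $p$ changes $c(x,\exp_x\cdot)-c(x',\exp_x\cdot)$ by at most $C\sigma|p-p_t|$. This function differs from $G(x,\exp_x\cdot)-G(x',\exp_x\cdot)$ by a constant, and the latter is at most $h$ at $p_0$ and $p_1$. This proves \eqref{eq:tube}.

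Letting $G(x',y)\to0$ and maximizing over $\sigma$ gives \eqref{eq:lens}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $(x_0,y_0)\in\Omega_0\times\Omega_1$ with $G(x_0,y_0)=0$. We use Loeper's tube argument. If $Z_0(x_0)$ is not a single point, it contains a short segment whose image under $\exp_{x_0}$ lies in $\Omega_1$. The image of the $s$-neighborhood of the middle half of this segment has $\nu$-measure at least $\kappa s^{d-1}$. By \eqref{eq:tube} with $h=0$, all this mass comes from $B(x_0,Cs)$, which has $\mu$-measure at most $Cs^d$. This is impossible for small $s$. So $Z_0(x_0)$ is a point, and by symmetry so is $Z_0^*(y_0)$.

Since $Z_0$ and $Z_0^*$ are nonempty and upper semicontinuous, the set $\{G=0\}\cap(\Omega_0\times\Omega_1)$ is the graph of a homeomorphism between open sets. It carries $\gamma$. Hence these open sets have full measure and equal $X$ and $Y$, and the homeomorphism represents $T$.

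We now use the following result of \cite{LTW10}, in the setting of \cite[Theorem 2.1]{FKM13}. Let $c$ be smooth, bi-twisted, nondegenerate and strongly Ma--Trudinger--Wang on $\overline U\times\overline V$, where $U,V$ are bounded and strongly $c$-convex with respect to each other. Let the source and target densities be H\"older continuous and bounded above and below on an open set $U'\subset U$ and on $V$, respectively, and zero elsewhere. Then the potential is in $C^{2,\alpha'}_{\rm loc}(U')$ for some $\alpha'>0$.

Apply this to small balls $U\ni x_0$ and $V\ni y_0$ with $U'=T^{-1}(V)\subset U$, and to the restriction of $\gamma$, which is again optimal. Then $T$ is $C^1$, so the right-hand side of
\[
\det\bigl(D^2u-A(\nabla u)\bigr)=|\det D^2_{xy}c(x,Tx)|\,\frac{\rho_0(x)}{\rho_1(Tx)}
\]
is $\alpha$-H\"older. Schauder theory gives $u\in C^{2,\alpha}_{\rm loc}(X)$. The same argument applies to $T^{-1}$.
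\end{proof}

\begin{lemma}\label{lem:structure}
Outside a set of dimension at most $d-1$, every $x\in\Omega_0\setminus X$ satisfies $G(x,y)=0$ for some $y\in\partial\Omega_1$.
\end{lemma}

\begin{proof}
Take $x_j\in X$ with $x_j\to x$. Along a subsequence, $Tx_j$ tends to a point $y\in\partial\Omega_1\cup\{\infty\}$ with $G(x,y)=0$. If $y=\infty$, then $x$ minimizes $u$. Sublevel sets of $u$ are intersections of closed balls, so the set of minimizers is convex. Its interior does not meet $\Omega_0$, because $\nabla u(x)=p_x(Tx)\ne0$ on $X$. Its boundary has dimension at most $d-1$.
\end{proof}

\section{Proof of the dimension bound}\label{sec:dim}
We must estimate the set of points paired with a hypersurface $M$. Near such a point, at scale $r$, we compare the convex set $Z_h(x)$ with $M$. The proof has two parts.
\begin{enumerate}[label=\arabic*.]
\item Suppose that $Z_h(x)$ crosses $M$ in two independent directions, or lies very close to $M$. The set of such $x$ has small measure, by Lemmas~\ref{lem:layer}--\ref{lem:needle}.
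\item Otherwise $M$ meets $Z_h(x)$ only near two parallel hyperplanes. Then a weighted count of intervals along lines does not grow when we pass to a smaller scale.
\end{enumerate}

\subsection{Localization}
Put $k=2+\beta$. Let $M$ be a $C^{2,\beta}$ hypersurface, and fix $x_*\in\Omega_0$ and $y_*\in M$ with $G(x_*,y_*)=0$. Write $U_j=B(x_*,jR)$ and $V_j=\overline B(y_*,jR)$.

Choose $R\le d_0/10$ so small that $\overline{U_5}\subset\Omega_0$ and that $M=\{P=0\}$ near $V_4$, where $P\in C^{2,\beta}$ and $\nabla P\neq0$. Let $F_x=P\circ\exp_x$. Choose an orthonormal basis $e_1,\dots,e_d$ with no vector parallel to $\nabla F_{x_*}(p_{x_*}(y_*))$. After decreasing $R$, the component of $\nabla F_x$ orthogonal to each $e_i$ is bounded below on $p_x(V_4)$ for $x\in U_5$. Increase $\Lambda$ so that $|p_x(y)|\le\Lambda R$ on $U_5\times V_4$.

By Lemma~\ref{lem:structure} and a countable covering, it suffices to bound the dimension of
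\[
\Sigma=\{x\in U_1:G(x,y)=0\text{ for some }y\in M\cap V_1\}.
\]
From now on constants may depend on all these data. The bounds on the densities give
\begin{equation}\label{eq:mass}
|\{x\in X\cap U_5:Tx\in E\}|\lesssim|E|\qquad\text{for Borel sets }E\subset V_4 .
\end{equation}

\subsection{Crossing a layer}
Fix a basis vector $e$. For $z\in U_4$ and $y\in V_4$ let
\[
\hat u(z)=\min_{|t|\le R}\{u(z+te)+\Lambda t^2\},\qquad \hat b(z,y)=\min_{|t|\le R}\{-c(z+te,y)+\Lambda t^2\},
\]
and put $\hat G=\hat u+v-\hat b\ge0$. The function of $t$ minimized in $\hat b$ has second derivative at least $\Lambda$. Its minimizer $x=z+te$ is characterized by
\[
z=z(x,y):=x+\frac{p_x(y)\cdot e}{2\Lambda}\,e .
\]
Thus $\hat b$ is smooth and $\nabla_z\hat b(z,y)=p_x(y)$. For $x\in U_2$ and $y,y'\in V_4$, testing $\hat u$ with the point $x$ gives
\begin{equation}\label{eq:hat}
\hat G(z(x,y),y')\le G(x,y')+|(p_x(y')-p_x(y))\cdot e|^2 .
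\end{equation}

\begin{lemma}\label{lem:layer}
Let $a\in\RR$ and $h,\delta>0$. Consider the $z\in U_3$ for which there are $y_0,y_1\in V_4$ with
\[
\hat G(z,y_0)\le h,\quad \hat G(z,y_1)\le h,\quad P(y_0)\le a,\quad P(y_1)\ge a+\delta .
\]
They form a set of measure $\lesssim h/\delta$. The same holds with $G$ in place of $\hat G$.
\end{lemma}

\begin{proof}
Let $w_0$ and $w_1$ be the maxima of $\hat b(\cdot,y)-v(y)$ over $V_4\cap\{P\le a\}$ and $V_4\cap\{P\ge a+\delta\}$. They are uniformly Lipschitz and semiconvex, and at most $\hat u$. So $|w_1-w_0|\le h$ on the set in question.

Put $Q(z,p)=F_x(p)$ with $x=z-\frac{p\cdot e}{2\Lambda}e$, and cut it off to a function in $C^2_c(\RR^{2d})$ with $Q(z,\nabla_z\hat b(z,y))=P(y)$. Then $Q(z,\nabla w_1)-Q(z,\nabla w_0)\ge\delta$ almost everywhere. With $C_1=\|D^2_{pp}Q\|_\infty$, define
\[
W_0=C_1\nabla w_0,\qquad W_1=C_1\nabla w_1+\nabla_pQ(z,\nabla w_1).
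\]
Taylor's formula gives $(W_1-W_0)\cdot\nabla(w_1-w_0)\ge\delta$. Since $C_1I+D^2_{pp}Q\ge0$, mollifying $w_i$ shows that $\operatorname{div}W_i\ge-C$ in distributions.

Let $\chi$ be the truncation of $\frac12+\frac{w_1-w_0}{4h}$ to $[0,1]$, and let $\zeta$ be a cutoff for $U_3$ in $U_4$. Test $\operatorname{div}W_1$ with $\zeta\chi$ and $\operatorname{div}W_0$ with $\zeta(1-\chi)$, and add. This gives
\[
\frac{\delta}{4h}\,|U_3\cap\{|w_1-w_0|<2h\}|\le\int\zeta\,(W_1-W_0)\cdot\nabla\chi\le C .
\]
For $G$, use $-c$, $u$ and $Q(x,p)=F_x(p)$ instead.
\end{proof}

The next lemma converts measure in $z$ into measure in $x$.

\begin{lemma}\label{lem:fubini}
Let $h\le1$, $\ZZ\subset U_3$ and $E\subset U_2$. Suppose that for each $x\in E$ there is an interval $I_x\subset Z_h(x)\cdot e$ of length $\eps$ such that $x+\frac s{2\Lambda}e\in\ZZ$ for all $s\in I_x$. Then $|E|\lesssim h|\ZZ|/\eps^2$.
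\end{lemma}

\begin{proof}
We may take $\ZZ$ measurable. Consider the pairs $(x,s)$ with $x\in U_2$, $s\pm\eps/3\in Z_h(x)\cdot e$, and $z=x+\frac s{2\Lambda}e\in\ZZ$. They have measure at least $\eps|E|/3$.

Suppose that $(x,s)$ and $(x+\tau e,s-2\Lambda\tau)$, with $\tau>0$, are two such pairs with the same $z$. Apply \eqref{eq:sub} at both points, with the slopes $s+\eps/3$ and $s-2\Lambda\tau-\eps/3$. Adding gives $\frac23\eps\tau\le2h$. So for fixed $z$, the variable $s$ ranges over a set of length $\lesssim h/\eps$. Fubini's theorem concludes the proof.
\end{proof}

\subsection{Sections and thin layers}
The volume bound in the next lemma is classical for convex functions, see \cite[Lemma 2.2]{Mo15}. Compare also the Alexandrov estimates in \cite{FKM13}.

\begin{lemma}\label{lem:section}
Let $H$ be small, $x\in U_2$, $y\in V_3$ and $G(x,y)\le H$. There is an ellipsoid $\EE=\EE(x,y,H)$ centered at $0$ such that
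\begin{enumerate}[label=(\roman*)]
\item $Z^*_{2H}(y)\subset p_y(x)+\EE$, $\ |\EE|\lesssim H^{d/2}$, and $B(0,\kappa\sqrt H\diam\EE)\subset\EE$;
\item $G(x,y')\le2H$ whenever $\eta_{x,y}(y')\in\kappa H\EE^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $R_0>0$. We first claim that every ellipsoid $p_y(x_c)+\FF$ contained in $Z^*_{4H}(y)\cap B(p_y(x),2R_0)$, with $\FF=-\FF$, has $|\FF|\lesssim H^{d/2}$.

Take $x'\in X$ with $p_y(x')\in p_y(x_c)+\frac12\FF$. Let $y'$ move from $y$ towards $Tx'$ along the image under $\exp_{x'}$ of a segment, as long as it stays in $B(y,R_0)$. By convexity, $G(x',y')\le4H$. If $p_y(x'')=p_y(x')+\xi$ with $\xi\in\frac12\FF$, then
\[
\Delta(x',y;x'',y')\le G(x',y')+G(x'',y)\le8H .
\]
Apply \eqref{eq:cross} to $\pm\xi$. For $\eta=\eta_{x',y}(y')$ we obtain
\[
\eta\in CH\FF^\circ,\qquad |\eta|\diam\FF\lesssim\sqrt H .
\]
If the curve leaves $B(y,R_0)$ for some $x'$, then $\diam\FF\lesssim\sqrt H$ and the claim follows. Otherwise we may always take $y'=Tx'$, and \eqref{eq:base} gives $\eta_{x_c,y}(Tx')\in CH\FF^\circ$. Now \eqref{eq:mass} yields $|\FF|\lesssim H^d/|\FF|$, which proves the claim.

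Let $S=Z^*_{2H}(y)\cap\overline B(p_y(x),R_0)$ and $D=\diam S$. By \eqref{eq:lens} and convexity, $Z^*_{4H}(y)$ contains $\frac12(S+B)$, where $B$ is a ball of radius $\kappa\sqrt HD$ centered in $S$. Let $\EE$ be a fixed large multiple of the John ellipsoid of this set, translated to $0$. Then (i) holds with $S$ in place of $Z^*_{2H}(y)$. It implies $D^dH^{(d-1)/2}\lesssim H^{d/2}$. So $D<R_0$ for small $H$, and $S=Z^*_{2H}(y)$ by convexity.

For (ii), note that $S$ contains a ball of radius $\gtrsim H$, since $G$ is Lipschitz there. So $\kappa H\EE^\circ$ is small for small $\kappa$. By (i) and \eqref{eq:cross} we have $|\Delta(x,y;x',y')|\le H/4$ whenever $p_y(x')\in S$. Moreover,
\[
G(x',y')-G(x,y')=G(x',y)-G(x,y)-\Delta(x,y;x',y').
\]
This is positive when $p_y(x')\in\partial S$. The set $\{x':G(x',y')\le G(x,y')\}$ is connected in $\RR^d\cup\{\infty\}$ by Lemma~\ref{lem:lens}, so it lies in $\exp_y(S)$. It contains a point $x'$ with $G(x',y')=0$. At that point the identity gives $G(x,y')\le2H$.
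\end{proof}

\begin{lemma}\label{lem:needle}
Fix $m\in[2,3]$ and $C_0\ge1$. For small $\delta$ put $\ell=\delta^{1/m}$ and $H=4\delta\ell$. Let $\ZZ$ consist of the points $z(x,y)$ with
\[
x\in U_2,\quad y\in V_2,\quad G(x,y)\le H,\quad |P(y)|\le\delta .
\]
If $m<3$, require in addition that $\osc_{B(x,\delta)}\nabla u\le C_0\ell$. Then $|\ZZ|\lesssim\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:layer}, applied to $\pm P$, we may discard all $z$ for which some $y'\in V_4$ has $\hat G(z,y')\le9H$ and $|P(y')|\ge2\delta$. Let $z=z(x,y)$ be a remaining point.

\emph{Step 1: the sections are not thin.} Let $H'\in\{H,2H\}$, and let $y'\in V_3$ satisfy
\begin{equation}\label{eq:slice}
G(x,y')\le H',\qquad |(p_x(y')-p_x(y))\cdot e|\le\sqrt H .
\end{equation}
We claim that $\EE(x,y',H')\supset B(0,\kappa\delta)$.

Suppose first that $m<3$. Then \eqref{eq:sub} gives $|\nabla u-p_x(y')|\lesssim\ell$ on $B(x,\delta)$. So $G(\cdot,y')\le2H'$ on $B(x,\kappa\delta)$, and the claim follows from Lemma~\ref{lem:section}(i).

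Now let $m=3$, and suppose that a semiaxis is shorter than $\delta/N$, where $N$ is a large constant. By Lemma~\ref{lem:section}(ii), $Z_{4H}(x)$ contains a segment of length $\approx N\ell$ centered at $p_x(y')$. Since $\sqrt H\ell=2\delta$, \eqref{eq:lens} gives $B(p_x(y'),\kappa N\delta)\subset Z_{8H}(x)$. On the central slice of this ball orthogonal to $e$, the function $F_x$ oscillates by $\gtrsim N\delta$. On the same slice $\hat G(z,\exp_x\cdot)\le9H$, by \eqref{eq:hat}. For large $N$ the point $z$ would have been discarded. This proves the claim.

\emph{Step 2: double counting.} Let $\EE=\EE(x,y,H)$. The ellipsoid $\kappa H\EE^\circ$ has volume $\gtrsim H^{d/2}$ and, by Step 1, diameter $\lesssim\ell$. The second condition in \eqref{eq:slice} defines a central slab of width $\approx\sqrt H\le2\ell$ in the variable $\eta_{x,y}(y')$. By Lemma~\ref{lem:section}(ii), there is therefore a set of $y'\in V_3$ of measure
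\begin{equation}\label{eq:lower}
\gtrsim H^{d/2}\sqrt H/\ell
\end{equation}
on which \eqref{eq:slice} holds with $H'=2H$. Each such $y'$ has $\hat G(z,y')\le3H$ and $|P(y')|\le2\delta$. We show that it also satisfies
\begin{equation}\label{eq:upper}
|\{z'\in U_3:\hat G(z',y')\le3H\}|\lesssim H^{d/2}\sqrt H/\delta .
\end{equation}

Given such a $z'$, let $x'$ be a minimizer in $\hat u(z')$. Then $G(x',y')\le3H$. By uniform convexity in $t$, the minimizer in $\hat b(z',y')$ is $x'+\tau e$ with $|\tau|\lesssim\sqrt H$. Let $\EE'=\EE(x,y',2H)$. Then
\[
p_{y'}(x'+\tau e)\in p_{y'}(x)+\EE'+\tau\,\partial_ep_{y'}(x)+B\bigl(0,C\sqrt H\diam\EE'+CH\bigr).
\]
The last ball lies in $C\EE'$, by Lemma~\ref{lem:section}(i) and Step 1. Since $\EE'\supset B(0,\kappa\delta)$ and $\delta\le\sqrt H$, these points fill a set of measure $\lesssim|\EE'|\sqrt H/\delta$. Finally, $z'=z(x'+\tau e,y')$ and $z(\cdot,y')$ is Lipschitz. This proves \eqref{eq:upper}.

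The Borel set of $y'\in V_3$ satisfying $|P(y')|\le2\delta$ and \eqref{eq:upper} has measure $\lesssim\delta$. By \eqref{eq:lower} and Fubini's theorem, the remaining $z$ have measure $\lesssim\delta\cdot\ell/\delta=\ell$.
\end{proof}

\subsection{The covering estimate}
Let $\omega(x_0,r)=r+\osc_{B(x_0,r)}\nabla u$, where the oscillation is the essential one. Fix $m\in[k,3]$ and $\Sigma'\subset\Sigma$. If $m<3$, assume that $\omega(x_0,r)\le C_0r^{1/m}$ for all $x_0\in\Sigma'$ and $r\le1$.

\begin{proposition}\label{prop:cover}
Let $\lambda\in(0,1)$ and $r,\eps_0\in(0,1]$. The set $\{x_0\in\Sigma':\omega(x_0,r)\ge\eps_0\}$ can be covered by $C_\lambda\,r^{1-d-3\lambda}\eps_0^{k/m-1}$ balls of radius $r$.
\end{proposition}

The proof takes this subsection and the next. Fix a basis vector $e$ and a small $r$. We only consider points $x$ with $x,x\pm re\in X$, which excludes a null set. Put
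\[
\phi_x(t)=\partial_eu(x+te)+\Lambda t,\qquad \eps=\eps(x,r)=\phi_x(r)-\phi_x(-r)+4\Lambda r,\qquad h=h(x,r)=2r\eps .
\]
The function $\phi_x$ is nondecreasing, so $4\Lambda r\le\eps\le C$. For $g(t)=G(x+te,y)$, with $y$ at distance at least $d_0$ from the segment, we have
\begin{equation}\label{eq:gprime}
g'(t)=\phi_x(t)-\bigl(p_{x+te}(y)\cdot e+\Lambda t\bigr),\qquad \osc_{[-r,r]}g'\le\eps ,
\end{equation}
because the bracket is nondecreasing and $2\Lambda$-Lipschitz.

We call $x$ \emph{active} at scale $r$ if
\[
\dist(x,\Sigma')\le r,\qquad \eps\ge\eps_0,\qquad G(x,y)\le h\ \text{ for some }y\in M\cap V_1 .
\]
Let $\mathcal A(r)$ be the set of active points. It suffices to prove, for each $e$ and along a geometric sequence of radii, that
\begin{equation}\label{eq:goal}
|\mathcal A(r)|\lesssim r^{1-3\lambda}\eps_0^{k/m-1}.
\end{equation}

Indeed, let $x_0\in\Sigma'$ be paired with $y_0\in M\cap V_1$, and let $|x-x_0|\le r/(4\sqrt d)$. Choose the basis vector that maximizes $\eps(x,r)$. The convex function $G(\cdot,y_0)+\Lambda|\cdot-x|^2$ exceeds its tangent plane at $x$ by at most $r\eps$ at the points $x\pm re_i$, hence on $B(x,r/\sqrt d)$. Consequently $\omega(x_0,r/(4\sqrt d))\lesssim\eps$. Evaluating at $x_0$ and $2x_0-x$, and using $G\ge0$, gives
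\[
G(x,y_0)\le r\eps+2\Lambda|x-x_0|^2\le h .
\]
So if $\omega(x_0,r/(4\sqrt d))\ge\eps_0$, then almost every such $x$ is active for some basis vector, with threshold $\kappa\eps_0$. A packing argument turns \eqref{eq:goal} into the proposition.

For an active $x$ write $Z=Z_h(x)$ and $L=\diam Z$. By \eqref{eq:gprime}, $Z$ contains $p_x(T(x\pm re))$. Together with \eqref{eq:sub}, this bounds the length of the interval $Z\cdot e$:
\begin{equation}\label{eq:width}
\eps-8\Lambda r\le|Z\cdot e|\le5\eps .
\end{equation}
Fix a small $\theta>0$, and then $L_0=L_0(\theta)$ small. If $L\le L_0$, then $\exp_x(Z)\subset V_2$, and we put $\delta=\max_Z|F_x|$. We call $x$ \emph{simple} if
\[
L\le L_0,\qquad r\le\theta\eps,\qquad L^k\le\theta\delta,
\]
and $F_x$ oscillates by at most $\theta\delta$ on each slice $Z\cap\{p\cdot e=s\}$.

\begin{lemma}\label{lem:nonsimple}
The active points that are not simple have measure at most $C_\theta\,r\,\eps_0^{k/m-1}\log^2(1/r)$.
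\end{lemma}

\begin{proof}
In each case we assume that the preceding ones do not occur. Constants may depend on $\theta$.

\emph{Case 1: $L>L_0$.} Then $Z$ has width $\gtrsim1$ in some basis direction $e'$, while $h\lesssim r$. By \eqref{eq:sub}, for $s=Cr$ the quantity
\[
u(x+se')+u(x-se')-2u(x)+\Lambda s^2
\]
is $\gtrsim s$. This quantity is always nonnegative, and its integral over $U_2$ is $\lesssim s^2$. So the measure is $\lesssim r$.

\emph{Case 2: $\delta\le r$.} Since $p_x(Tx)\in Z$, we have $|P(Tx)|\le r$. By \eqref{eq:mass} the measure is $\lesssim r$.

\emph{Case 3: $\eps<r/\theta$.} Then $h\lesssim r^2$, and $Z$ contains points with $F_x=0$ and with $|F_x|>r$. Lemma~\ref{lem:layer} for $G$ gives measure $\lesssim r$.

From now on \eqref{eq:width} gives $L\ge|Z\cdot e|\ge\eps/2$. In particular $h\le4rL$.

\emph{Case 4: $\delta<L^k/\theta$.} Fix a dyadic $\bar L$ with $\bar L/2<L\le\bar L$, and put $\bar\delta=\bar L^k/\theta$. Then $\bar\delta>r$ and $\bar\delta^{1/m}\ge\bar L$, so $h\le4\bar\delta^{1+1/m}$. If $m<3$, then $\osc_{B(x,\bar\delta)}\nabla u\lesssim\bar\delta^{1/m}$, since $\dist(x,\Sigma')\le r$.

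Choose a basis direction in which $Z$ has width $\gtrsim\bar L$. In this direction, every point $z(x,\exp_xp)$ with $p\in Z$ lies in the set $\ZZ$ of Lemma~\ref{lem:needle} for $\bar\delta$. Lemma~\ref{lem:fubini} bounds the measure by
\[
C\,\frac{r\bar L}{\bar L^2}\,\bar L^{k/m}\lesssim r\,\eps_0^{k/m-1}.
\]

\emph{Case 5: there are $p,p'\in Z$ in the same slice with $|F_x(p)-F_x(p')|>\theta\delta$.} Parametrize any segment in $Z$ by $[0,1]$. On it, $F_x$ is a quadratic polynomial up to an error of $C^1$ norm $\lesssim L^k\le\delta$. Hence its derivative is $\lesssim\delta$.

Choose $\bar p\in Z$ with $|(\bar p-p)\cdot e|\ge\eps/4$. For $0\le\tau\le\kappa\theta$, the points $(1-\tau)p+\tau\bar p$ and $(1-\tau)p'+\tau\bar p$ lie in a common slice, and their $F_x$-values differ by at least $\theta\delta/2$. These slices fill an interval of length $\gtrsim\eps$.

Fix the dyadic sizes of $\eps$ and $\delta$. By \eqref{eq:hat}, the corresponding points $z$ lie in $O(1/\theta)$ sets of the type in Lemma~\ref{lem:layer}, of total measure $\lesssim h/\delta$. Lemma~\ref{lem:fubini} bounds the measure by $Ch^2/(\eps^2\delta)\lesssim r^2/\delta\le r$.

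Summing over the dyadic sizes of $L$, $\eps$ and $\delta$ completes the proof.
\end{proof}

\subsection{Iteration}
Define
\[
\mathcal N(r)=\frac1r\int_{\mathcal A(r)}h(x,r)^\lambda\,dx .
\]
Let $K\ge2$ and $r'=r/K$. Suppose that $x'=x+t'e$, with $|t'|\le r/8$, is active at scale $r'$, with associated point $y'\in M\cap V_1$. Write $\eps'=\eps(x',r')$ and $h'=2r'\eps'$. Then $\eps'\le\eps=\eps(x,r)$.

The function $g(t)=G(x+te,y')$ is nonnegative and $g(t')\le2r'\eps'$. By \eqref{eq:gprime} at scale $r'$,
\begin{equation}\label{eq:child}
|g'|\le3\eps'\quad\text{on }[t'-r',t'+r'] .
\end{equation}
Hence $|g'|\le4\eps$ on $[-r,r]$, and $g(0)\le2r'\eps'+r\eps/2\le h$. So $x$ is active at scale $r$, and $p_x(y')\in Z$.

Suppose that $x$ is simple. In this paragraph and the next, constants do not depend on $\theta$ or $K$. Take a segment in $Z$ that projects onto $Z\cdot e$, and expand $F_x$ along it. We obtain a polynomial $q$ of degree at most two with
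\[
|F_x(p)-q(p\cdot e)|\le C\theta\delta\quad\text{on }Z .
\]
For small $\theta$ we have $\max_{Z\cdot e}|q|\ge\delta/2$. So the set $\{|q|\le C\theta\delta\}\cap(Z\cdot e)$ lies within $C\sqrt\theta\,\eps$ of two numbers $s_1,s_2$. It contains $p_x(y')\cdot e$. By \eqref{eq:gprime}, \eqref{eq:child} and $r\le\theta\eps$, for $j=1$ or $j=2$,
\[
|\phi_x-s_j|\le3\eps'+C\sqrt\theta\,\eps\quad\text{on }[t'-r',t'+r'] .
\]

Fix a dyadic $s\in[\sqrt\theta\,\eps/2,\eps]$, and consider the $t'$ with $s\le\eps'<2s$. On each of their intervals, the monotone function $\phi_x$ stays within $Cs$ of $s_1$ or $s_2$ and increases by $\eps'-4\Lambda r'\ge s/2$. So at most $C$ of these intervals can be pairwise disjoint, and these $t'$ have measure at most $Cr'$. Sum over $s$, and estimate the $t'$ with $\eps'\le\sqrt\theta\,\eps$ trivially. This gives
\[
\frac1{r'}\int_{\{|t'|\le r/8,\ x'\in\mathcal A(r')\}}(h')^\lambda\,dt'\le K^{-\lambda}\bigl(C_\lambda+K\theta^{\lambda/2}\bigr)h^\lambda .
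\]

Choose first $K$ and then $\theta$ so that the right-hand side is at most $h^\lambda/4$. If $x$ is not simple, the left-hand side is at most $CK$. Integrate over $x\in\mathcal A(r)$ and divide by $r/4$. By Fubini's theorem and Lemma~\ref{lem:nonsimple},
\[
\mathcal N(r/K)\le\mathcal N(r)+C\eps_0^{k/m-1}\log^2(1/r).
\]
Starting from a fixed small radius, we get $\mathcal N(r)\lesssim\eps_0^{k/m-1}\log^3(1/r)$ along a geometric sequence. Since $h\ge r^2$, this implies \eqref{eq:goal} and proves Proposition~\ref{prop:cover}.

\subsection{Conclusion}
If $k=3$, apply Proposition~\ref{prop:cover} with $m=3$, $\Sigma'=\Sigma$ and $\eps_0=r$. It shows that even the upper Minkowski dimension of $\Sigma$ is at most $d-1$.

If $k<3$, take a partition $k=m_0<\dots<m_n=3$. For $x_0\in\Sigma$, let $j$ be the least index with $\omega(x_0,r)=O(r^{1/m_j})$, and let $j=n$ if there is none. Split $\Sigma$ into countably many sets $\Sigma'$ according to $j$ and, if $j<n$, the implied constant.

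For $j=0$, the proposition with $m=k$ and $\eps_0=r$ gives dimension at most $d-1$. For $j\ge1$, each $x_0\in\Sigma'$ has $\omega(x_0,r)\ge(r/2)^{1/m_{j-1}}$ for infinitely many dyadic $r$. Summing the coverings over these scales gives
\[
\dim_{\mathcal H}\Sigma'\le d-1+\frac{1-k/m_j}{m_{j-1}} .
\]
As the mesh of the partition tends to zero, the excess over $d-1$ is bounded in the limit by
\[
\max_{k\le m\le3}\frac{m-k}{m^2}=\frac{3-k}{9}=\frac{1-\beta}{9}.
\]
This proves Theorem~\ref{thm:main}(b). \hfill$\blacksquare$

\appendix
\section{Sharpness of the bound}
We prove Theorem~\ref{thm:sharp}. We build a potential whose sections are as eccentric as the curvature of the cost permits at all points of a Cantor set. At a single point, such anisotropic behavior is familiar from Wang's examples \cite{Wa95}.

Let $d=2$ until the last step. We may assume $\beta>0$. Fix $m$ with $k=2+\beta<m<3$, a large integer $N$, and then a small $\eps>0$. Put
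\[
\theta=\frac1{100N},\qquad \tau=\theta^m,\qquad \lambda=\frac\theta\tau,\qquad a_n=\eps\theta^n,\qquad b_n=\eps\tau^n,\qquad h_n=2^{-n}a_nb_n .
\]
Terms written $o(1)$ tend to zero with their derivatives on bounded sets as $\eps\to0$, uniformly in all cells.

\subsection*{Step 1: cells}
A cell $\sigma$ of level $n$ consists of a pair $(x_\sigma,y_\sigma)$ and a slope $s_\sigma$. The root has $x_\sigma=(0,1)$, $y_\sigma=(0,-1)$ and $s_\sigma=0$. With $\mathsf L=\left(\begin{smallmatrix}1&0\\-s_\sigma&1\end{smallmatrix}\right)$, define coordinates $\bx,\by$ by
\[
\eta^\sigma=\mathsf L\,\eta_{x_\sigma,y_\sigma}(y)=(a_n\by_1,b_n\by_2),\qquad
\xi^\sigma=\mathsf L^{-T}\bigl(p_{y_\sigma}(x)-p_{y_\sigma}(x_\sigma)\bigr)=2^{-n}(b_n\bx_1,a_n\bx_2).
\]
By \eqref{eq:cross}, $\Delta(x_\sigma,y_\sigma;x,y)=\xi^\sigma\cdot\eta^\sigma+E$, where $E$ is smooth and $O(|\xi^\sigma|^2|\eta^\sigma|^2)$. Since $a_n^3/b_n\le\eps^2$, we get $\Delta/h_n=\bx\cdot\by+o(1)$.

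On $Q_\sigma=\{|\by|\le3\}$ consider
\[
v=-c(x_\sigma,\cdot)+h_n\varphi(\by)+\text{const},
\]
where $\varphi$ belongs to a uniformly convex family that is bounded in $C^3$. The map $S(y)=\exp_y(\nabla v(y))$ then has the form $\bx=\nabla\varphi(\by)+o(1)$ in $C^2$, and
\begin{equation}\label{eq:ell}
D^2v(y)+D^2_{yy}c(S(y),y)>0 .
\end{equation}
We call $v$ the \emph{model} of $\sigma$ if $\varphi=|\by|^2/2$.

For $0\le i,j<N$, define the child $\sigma'$ with digits $(i,j)$ as follows. The point $y_{\sigma'}$ has Cartesian first coordinate $(y_\sigma)_1+a_ni/N$, and it has $\by_2=j/N$. Its coordinates are thus $\bc=(i,j)/N+o(1)$. The point $x_{\sigma'}$ is the image of $y_{\sigma'}$ under the map of the model. The slope $s_{\sigma'}=s_\sigma+O(a_n)$ is that of the level curve of $\eta_2^\sigma$ at $y_{\sigma'}$.

The coordinate $\eta^{\sigma'}$ is an affine function of $p_{x_{\sigma'}}(y)$, hence of $\eta^\sigma+\nabla_\xi E(\xi^\sigma(x_{\sigma'}),\eta^\sigma)$. For $|\eta^\sigma|\lesssim a_n$, the $l$-th derivatives of the last term are $O(a_n^{3-l})$. Therefore
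\begin{equation}\label{eq:trans}
\eta^{\sigma'}=\mathsf M\bigl(\eta^\sigma-\eta^\sigma(y_{\sigma'})+\mathsf R\bigr),
\end{equation}
where $\mathsf R$ obeys the same bounds and $\mathsf R,D\mathsf R$ vanish at $y_{\sigma'}$. The matrix $\mathsf M=I+O(a_n)$ is upper triangular by the choice of $s_{\sigma'}$. So the normalized coordinates $\by'$ of the child satisfy $(\theta\by_1',\tau\by_2')=\by-\bc+o(1)$. In the coordinates of $\sigma$, the model of $\sigma'$ corresponds to
\begin{equation}\label{eq:model}
\varphi=\text{const}+\bc\cdot\by+\tfrac14\bigl(\lambda^{-1}(\by_1-\bc_1)^2+\lambda(\by_2-\bc_2)^2\bigr)+o(1).
\end{equation}

\subsection*{Step 2: inserting the children}
Take a smooth even $\psi$ with $\psi''>0$, $|\psi'|\le0.03$, and $\psi(t)=\lambda t^2/4$ for $|t|\le0.04/\lambda$. The function
\[
\Psi(\by)=0.005+\frac{\by_1^2}{4\lambda}+\psi(\by_2)
\]
is larger than $|\by|^2/2$ for $|\by|\le0.06$ and smaller for $|\by|\ge1/4$. Let $\Phi$ be a regularized maximum of the two. It is smooth and uniformly convex, and it equals $\Psi$ and $|\by|^2/2$ in these two regions respectively.

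For each child to be used, replace $|\by|^2/2$ on $B(\bc,1/(4N))$ by
\[
\tfrac12|\bc|^2+\bc\cdot(\by-\bc)+N^{-2}\Phi(N(\by-\bc)).
\]
These balls are disjoint. On the rectangle $\bc+[-4\theta,4\theta]\times[-4\tau,4\tau]$, the new function agrees with \eqref{eq:model} up to $o(1)$. Using a cutoff in this rectangle, we correct it by $o(1)$ so that it is exactly the model of $\sigma'$ on $Q_{\sigma'}$. The resulting functions are uniformly convex and bounded in $C^3$, with constants depending only on $N$ and $m$.

Let $\iota(n)=\lfloor mn/k\rfloor$. This sequence is strictly increasing, and $\iota(n)\ge n$. To each sequence $\omega\in\{0,\dots,N-1\}^{\mathbb N_0}$ we assign the branch of cells whose digits at level $n$ are $(\omega_n,\omega_{\iota(n)})$. We use only the cells on these branches. Each branch shrinks to a point $y(\omega)$, and these points form a compact set $\mathcal K$.

Let $v_0$ be the model on the root cell $V$. Obtain $v_{n+1}$ from $v_n$ by the above insertion in all cells of level $n$, and let $S_n$ be the associated maps.

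\subsection*{Step 3: the marginals}
Since $|S_{n+1}-S_n|\lesssim a_n$, the sets $S_n(V)$ are uniformly bounded in the root coordinate $\bx$. For $x\in S_n(V)$, the map $p_x$ is an affine function of $\by+o(1)$, so $p_x(V)$ is convex.

Along the image of a segment in $p_x(V)$, every critical point of $v_n+c(x,\cdot)$ is a strict local minimum, by \eqref{eq:ell} and Lemma~\ref{lem:mtw}(i). Hence $y$ is the unique minimizer of $v_n+c(S_n(y),\cdot)$ on $V$. Thus $S_n$ is a diffeomorphism onto its image, and its graph is $c$-cyclically monotone. Later insertions do not change $S_{n+1}$ near the boundary of a cell of level $n$ or $n+1$, so they do not change the image of such a cell. In particular $S_n(V)=U$ is independent of $n$.

Let $\mu$ be the uniform measure on $U$, and put $\rho^{(n)}=|\det DS_n|/|U|$. On a cell of level $n$, both $\rho^{(n)}$ and $\rho^{(n+1)}$ are comparable to $4^{-n}$ and have gradient $\lesssim1/b_n$. Outside these cells they coincide. So $\rho^{(n)}$ converges uniformly to a H\"older continuous $\rho_1$ that vanishes on $\mathcal K$ and is smooth and positive elsewhere in $V$. The maps $S_n$ converge uniformly to an optimal map $S$ from $\nu=\rho_1\,dy$ to $\mu$.

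The map $T$ is not Lipschitz near $x=S(y)$ for any $y\in\mathcal K$. Otherwise we would have $\mu(B(x,r))\le\nu(B(y,Cr))=o(r^2)$.

\subsection*{Step 4: $\mathcal K$ lies on a $C^{2,\beta}$ curve}
From now on constants may depend on $\eps$. We have $y_1(\omega)=\sum_na_n\omega_n/N$. Suppose that the branches of $\omega$ and $\omega'$ separate in a cell $\sigma$ of level $n$. Then the sequences first differ at an index between $n$ and $\iota(n)$. So $t=|y_1(\omega)-y_1(\omega')|$ satisfies
\begin{equation}\label{eq:sep}
b_n^{1/k}\lesssim t\lesssim a_n .
\end{equation}

The curves $\{\eta_2^\sigma=0\}$ are graphs $y_2=f_\sigma(y_1)$ with uniformly bounded derivatives. By \eqref{eq:trans}, $|f_{\sigma'}-f_\sigma|\lesssim b_n$ within distance $10a_n$ of $(y_\sigma)_1$. Since $a_n^3\le b_n$, interpolation gives
\[
|f_{\sigma'}^{(l)}-f_\sigma^{(l)}|\lesssim b_na_n^{-l}\quad\text{there, for }l=0,1,2 .
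\]
These bounds decay geometrically. So along each branch the $2$-jets at $y_1(\omega)$ converge to a jet with value $y_2(\omega)$.

Compare the jets of $\omega$ and $\omega'$ with those of $f_\sigma$. By \eqref{eq:sep}, the Taylor remainders of their $l$-th derivatives are $\lesssim b_na_n^{-l}+t^{3-l}\lesssim t^{k-l}$. By Whitney's extension theorem, $\mathcal K$ lies on the graph of a $C^{2,\beta}$ function.

\subsection*{Step 5: the dimension of $S(\mathcal K)$}
In the coordinates of a cell, $S$ maps the child with digits $(i,j)$ into $(i,j)/N+[-3\theta,3\theta]^2$. So if two branches separate at level $l$, the images of their points are at distance at least $\kappa2^{-l}b_l$. If their digits $j$ differ at that level, the distance is at least $\kappa2^{-l}a_l$.

Put $m'=\log(2/\tau)/\log(2/\theta)$. Let $B$ be a set of diameter less than $\kappa2^{-n}b_n$, and consider the $\omega$ with $S(y(\omega))\in B$. They all have the same digits at levels below $n$. For $l<m'n$, their entry $\omega_{\iota(l)}$ is determined by their cell of level $l$, hence by the entries with smaller index. Altogether at least $(1+m'-k/m)n-2$ entries are determined by earlier ones.

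For independent uniform entries, the probability that $S(y(\omega))\in B$ is therefore $\lesssim N^{-(1+m'-k/m)n}$. The mass distribution principle gives
\[
\dim_{\mathcal H}S(\mathcal K)\ge\frac{(1+m'-k/m)\log N}{\log(2/\tau)}\longrightarrow1+\frac{m-k}{m^2}\qquad\text{as }N\to\infty .
\]
Taking $m$ close to $3$ proves the theorem for $d=2$.

For $d\ge3$, rotate both marginals about the first axis, sending $(x_1,x_2)$ to $(x_1,x_2w)$ with $w$ uniform on $\mathbb S^{d-2}$. Recall that $x_2>0$ on $U$ and $y_2<0$ on $V$. For given axial coordinates and distances to the axis, the cost is smallest when the two points lie on opposite sides of the axis. So the rotated plan is optimal. The densities are multiplied by smooth positive functions, and the dimension of the singular set increases by at least $d-2$. \hfill$\blacksquare$

\end{document}
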